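\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\av}{av}

\newtheorem{Theorem}{Theorem}
\newtheorem{Assumption}{Assumption}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Example}{Example}

\begin{document}

\title[The Error of Subsampling under Long Range Dependence]{Sharp Error Bounds for Subsampling of General Statistics under Long Range Dependence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Subsampling is known to be consistent for general statistics of subordinated Gaussian processes under conditions on the spectral density and the block length. We determine the size of its random error without any such condition. For every stationary Gaussian process, every sample size $n$ and every block length $l$, we find, up to universal constants, the worst-case moments and tail probabilities of the Kolmogorov distance between the subsampling estimator and its expectation. They are governed by linear and quadratic statistics alone. Under long memory with exponent $D$, the worst-case mean square is of order $(l/n)^D$, and we identify the leading term and the exact constant. The order is smaller under seasonal long memory, and for rank statistics of a strictly monotone transform it is at most $l/n$. Almost sure consistency follows under the assumptions of Betken and Wendler.
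\end{abstract}

\maketitle

\section{Introduction}

\subsection{Long Range Dependence}

Time series with slowly decaying correlations are often modelled by subordinated Gaussian processes. One observes $X_j=G(\xi_j)$, where $G$ is measurable and $(\xi_j)_{j\in\Z}$ is a centered stationary Gaussian sequence. In the standard long memory model,
\[
\gamma(k):=\Cov(\xi_0,\xi_k)=k^{-D}L_\gamma(k)
\]
with $0<D<1$ and $L_\gamma$ slowly varying. Under mild regularity conditions the spectral density then behaves like $|\lambda|^{D-1}$ at the origin, up to a slowly varying factor. In seasonal models the pole lies at a non-zero frequency.

Even for partial sums, the normalization and the limit law depend on $D$, $L_\gamma$ and the Hermite rank of $G$; see Dobrushin and Major \cite{DM} and Taqqu \cite{Ta}. These quantities are rarely known, and Lahiri \cite{La} showed that the block bootstrap can fail.

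\subsection{Subsampling}

The subsampling method of Politis and Romano \cite{PR} estimates the distribution function $F_{T_n}$ of a statistic $T_n(X_1,\ldots,X_n)$ by
\[
\hat F_{l,n}(t)=\frac1N\sum_{j=1}^N 1_{\{T_l(X_j,\ldots,X_{j+l-1})\le t\}},\qquad N:=n-l+1 .
\]
Its error is the sum of two terms:
\begin{equation}\label{split}
\hat F_{l,n}-F_{T_n}=(\hat F_{l,n}-F_{T_l})+(F_{T_l}-F_{T_n}).
\end{equation}
The second term is a deterministic bias. If $l\to\infty$ and $T_n$ converges in distribution, it vanishes at the continuity points of the limit, and nothing more can be said about it for a general statistic. The first term is the random error, and this is where the dependence causes difficulties.

For the sample mean of long memory series, consistency was studied by Hall, Jing and Lahiri \cite{HJL} and by Zhang, Ho, Wendler and Wu \cite{ZHWW}, among others. Betken and Wendler \cite{BW} treated arbitrary statistics and arbitrary $G$. Under regularity conditions on $L_\gamma$ and on the spectral density, they proved convergence in probability for $l=O(n^{(1+D)/2-\epsilon})$. Bai, Taqqu and Zhang \cite{BTZ} obtained a related result for shorter blocks. Bai and Taqqu \cite{BT} reached $l=o(n)$ for a class of spectral densities that includes FARIMA processes and fractional Gaussian noise.

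These three papers bound the variance of $\hat F_{l,n}(t)$ at a fixed $t$ by an average of maximal correlations between blocks. This leaves open how large the random error really is, uniformly in $t$, and how its tails behave.

The aim of this paper is to answer both questions by matching upper and lower bounds, with no assumption on the covariances, the function $G$, the statistic or the block length. The results are stated in Section \ref{sec:main}. In Section \ref{sec:appl} we apply them to almost sure consistency and to a self-normalized change-point test. All proofs are in Section \ref{sec:proof}.

\section{Main Results}\label{sec:main}

\subsection{Statement of the Theorems}

The first two theorems need only the following assumption.

\begin{Assumption}\label{A1}
$(\xi_j)_{j\in\Z}$ is a centered stationary Gaussian sequence with values in a finite-dimensional Euclidean space, and $\xi_0$ is not almost surely zero.
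\end{Assumption}

Let $1\le l\le n$ and $\bxi_j=(\xi_j,\ldots,\xi_{j+l-1})$. By a \emph{statistic} we mean any measurable real function $T$ of the block $\bxi_j$. This includes every statistic of $X_j,\ldots,X_{j+l-1}$, and for injective $G$ the two notions coincide. We put
\begin{gather*}
\hat F_{l,n}(t)=\frac1N\sum_{j=1}^N1_{\{T(\bxi_j)\le t\}},\qquad F_l(t)=P(T(\bxi_1)\le t),\\
\Delta_{l,n}(T)=\sup_{t\in\R}\big|\hat F_{l,n}(t)-F_l(t)\big| .
\end{gather*}
Three numbers, all determined by the covariance function, will describe $\Delta_{l,n}$:
\begin{gather*}
m_1=\sup_{Y\text{ linear}}\Var\Big(\frac1N\sum_{j=1}^NY(\bxi_j)\Big),\qquad
m_2=\sup_{Y\text{ quadratic}}\Var\Big(\frac1N\sum_{j=1}^NY(\bxi_j)\Big),\\
\omega=\omega_{l,n}=\sup_{Y\text{ linear}}\ \sup_{\theta\in\R}\ \E\Big|\frac1N\sum_{j=1}^Ne^{\ii j\theta}Y(\bxi_j)\Big|^2 .
\end{gather*}
The suprema are over real linear or quadratic forms $Y$ with $\Var Y(\bxi_1)=1$. Let $m=\max\{m_1,m_2\}$. We will see in Lemma \ref{L1} that
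\begin{equation}\label{rel}
m_1\le\omega,\qquad \omega^2/8\le m_2\le 8\omega .
\end{equation}
We write $\|\cdot\|_p$ for the $L_p$-norm, and $a\asymp b$ if $a/b$ lies between two positive constants. Our main result is the following.

\begin{Theorem}\label{T1}
There are universal constants $c,C>0$ such that under Assumption \ref{A1}, for all $1\le l\le n$ and all $p\ge2$,
\begin{equation}\label{mom}
c\min\{1,\sqrt{pm}+p\omega\}\le\sup_T\|\Delta_{l,n}(T)\|_p\le C\min\{1,\sqrt{pm}+p\omega\}.
\end{equation}
In particular, $\sup_T\E\Delta_{l,n}(T)^2\asymp m$. Moreover,
\begin{equation}\label{tail}
c\,e^{-C\min\{x^2/m,\;x/\omega\}}\le\sup_TP\big(\Delta_{l,n}(T)\ge x\big)\le C\,e^{-c\min\{x^2/m,\;x/\omega\}},
\end{equation}
where the upper bound holds for all $x>0$ and the lower bound for $0<x\le c$.
\end{Theorem}

Thus no statistic, however irregular, has a larger random error than the linear and quadratic forms suggest, and neither the supremum over $t$ nor the dimension of the block costs more than a constant factor. For independent data and $l=1$ we have $m=\omega=1/n$, and \eqref{tail} is the inequality of Dvoretzky, Kiefer and Wolfowitz \cite{DKW} with unspecified constants.

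The number $m_1$ enters only through a Gaussian term, which can be split off. Let $\Pi_t$ be the linear form that best approximates $1_{\{T(\bxi_1)\le t\}}$ in $L_2$, and let $\Lambda(t)=N^{-1}\sum_{j=1}^N\Pi_t(\bxi_j)$.

\begin{Theorem}\label{T2}
There are universal constants $c,C>0$ such that under Assumption \ref{A1}, for all $1\le l\le n$, all $p\ge2$ and every statistic $T$,
\[
\Big\|\sup_t\big|\hat F_{l,n}(t)-F_l(t)-\Lambda(t)\big|\Big\|_p\le C\big(\sqrt{pm_2}+p\omega\big).
\]
If $T$ is an even function, then $\Lambda=0$. The supremum of $\|\Delta_{l,n}(T)\|_p$ over even statistics is at least $c\min\{1,\sqrt{pm_2}+p\omega\}$.
\end{Theorem}

To evaluate $m_1$, $m_2$ and $\omega$, we specify the order of magnitude of the spectral density. No smoothness is required.

\begin{Assumption}\label{A2}
The process is real-valued and $\gamma(k)=\int_{-\pi}^\pi e^{\ii k\lambda}f(\lambda)\,d\lambda$. There are $\theta_0\in[0,\pi]$, $K\ge1$, $\beta\in[0,1)$ and a measurable function $\varphi:(0,\pi]\to(0,\infty)$ such that, with $\delta(\lambda)=\big||\lambda|-\theta_0\big|$,
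\[
\frac1K\le\frac{f(\lambda)}{\varphi(\delta(\lambda))}\le K\quad\text{a.e.},\qquad
\frac1K\le\frac{\varphi(x)}{\varphi(y)}\le K\Big(\frac yx\Big)^{\beta}\quad\text{for }0<x\le y\le\pi .
\]
\end{Assumption}

Under this assumption we define, for $l\le n/2$,
\[
\kappa_1=\frac{l\,\varphi(1/N)}{N\varphi(1/l)},\qquad
\kappa_2=\frac lN+\frac{l^2}{N}\int_{1/N}^{1/l}\frac{\varphi(x)^2}{\varphi(1/l)^2}\,dx .
\]
Let $\Sigma$ be the covariance matrix of $\bxi_1$, let $\mathbf 1=(1,\ldots,1)^\top$ and $\bar\xi_N=N^{-1}\sum_{j=1}^N\xi_j$. The best linear unbiased estimator of the mean from one block is $\hat\mu_l=\mathbf 1^\top\Sigma^{-1}\bxi_1/\mathbf 1^\top\Sigma^{-1}\mathbf 1$.

\begin{Theorem}\label{T3}
Let Assumptions \ref{A1} and \ref{A2} hold and let $l\le n/2$. The following holds with constants depending only on $K$, $\beta$ and $\theta_0$.
\begin{enumerate}
\item[(a)] We have $\omega\asymp\kappa_1$, $m_2\asymp\kappa_2$ and
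\[
\sup_T\E\Delta_{l,n}(T)^2\asymp m\asymp
\begin{cases}\kappa_1&\text{if }\theta_0=0,\\ \kappa_2&\text{if }\theta_0\neq0.\end{cases}
\]
\item[(b)] Let $\theta_0=0$ and $J(t)=\E\big[1_{\{T(\bxi_1)\le t\}}\mathbf 1^\top\Sigma^{-1}\bxi_1\big]$. For every statistic $T$,
\[
\E\sup_t\big|\hat F_{l,n}(t)-F_l(t)-J(t)\bar\xi_N\big|^2\le C\kappa_2 .
\]
If $l=l_n$ satisfies $\varphi(1/n)/\varphi(1/l)\to\infty$, then $\kappa_2=o(\kappa_1)$ and
\[
\sup_T\E\Delta_{l,n}(T)^2\sim\frac1{2\pi}\,\frac{\Var\bar\xi_N}{\Var\hat\mu_l}.
\]
The supremum is asymptotically attained by $T=\hat\mu_l$.
\end{enumerate}
\end{Theorem}

Several earlier results are close to parts of these theorems. For FARIMA processes, the canonical correlation bound of Bai and Taqqu \cite{BT} already yields $\Var\hat F_{l,n}(t)=O((l/n)^D)$ at each fixed $t$. For one quadratic statistic, the block variance estimator of the mean, the orders of $\kappa_2$ in Example \ref{E2} below appear in Zhang, Lahiri and Nordman \cite{ZLN}. For $l=1$, the expansion in Theorem \ref{T3}(b) corresponds to the reduction principle of Dehling and Taqqu \cite{DT}. Empirical distribution functions of more general correlated variables were studied by Bobkov and G\"otze \cite{BG} and by Delattre and Roquain \cite{DR}.

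The exponent in \eqref{tail} has the form found by Hanson and Wright \cite{HW} for quadratic forms. Adamczak and Wolff \cite{AW} proved bounds of this type for functions with bounded second derivatives, whereas our functions are only measurable. At a fixed $t$, the weaker exponent $x^2/\omega$ can be derived from the Gaussian H\"older inequality of Chen, Dafnis and Paouris \cite{CDP}. It does not capture the variance $m$, which may be as small as a multiple of $\omega^2$.

\subsection{Examples for our Assumptions}

\begin{Example}[Pole at the origin]\label{E1}
Let $f(\lambda)=|\lambda|^{D-1}L_f(|\lambda|)$ with $0<D<1$. Suppose that $L_f$ is slowly varying at $0$, and bounded away from $0$ and $\infty$ on compact subsets of $(0,\pi]$. By Potter's bounds \cite[Theorem 1.5.6]{BGT}, Assumption \ref{A2} holds with $\theta_0=0$, $\varphi=f$ and any $\beta\in(1-D,1)$. We obtain
\[
\sup_T\E\Delta_{l,n}(T)^2\asymp\Big(\frac ln\Big)^D\frac{L_f(1/n)}{L_f(1/l)},
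\]
and the asymptotic formula of Theorem \ref{T3}(b) holds whenever $l=o(n)$. This covers fractional Gaussian noise, FARIMA processes and the class considered in \cite{BT}. It also allows $L_f$ to tend to $0$ or to $\infty$.
\end{Example}

\begin{Example}[Seasonal long memory]\label{E2}
The Gegenbauer process of Gray, Zhang and Woodward \cite{GZW} has a spectral density proportional to $|\cos\lambda-\cos\theta_0|^{D-1}$, with $0<\theta_0<\pi$ and $0<D<1$. We can take $\varphi(x)=x^{D-1}$. Then $\omega\asymp(l/n)^D$ as before, but
\[
\sup_T\E\Delta_{l,n}(T)^2\asymp\kappa_2\asymp
\begin{cases}(l/n)^{2D}&\text{if }D<1/2,\\ (l/n)\log(n/l)&\text{if }D=1/2,\\ l/n&\text{if }D>1/2.\end{cases}
\]
For deviations of fixed size, the exponent in \eqref{tail} is still of order $(n/l)^D$. So both terms in \eqref{mom} are needed.
\end{Example}

\section{Applications}\label{sec:appl}

\subsection{Almost Sure Consistency}

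Let $T_n(X_1,\ldots,X_n)$ converge in distribution to a limit with distribution function $F$, and let $\hat F_{l,n}$ be computed from $T_l$.

\begin{Corollary}\label{C1}
Let Assumption \ref{A1} hold, let $l_n\to\infty$ and $l_n\le L_n\le n$, and let $t$ be a point of continuity of $F$.
\begin{enumerate}
\item[(a)] If $\omega_{l_n,n}\to0$, then $\hat F_{l_n,n}(t)-F_{T_n}(t)\to0$ in probability.
\item[(b)] If $\max_{l_n\le l\le L_n}\omega_{l,n}=o(1/\log n)$, then almost surely
\[
\max_{l_n\le l\le L_n}\big|\hat F_{l,n}(t)-F_{T_n}(t)\big|\to0 .
\]
\item[(c)] Under the assumptions of Theorem 1 in \cite{BW}, the convergence in that theorem holds almost surely.
\end{enumerate}
If $F$ is continuous, all three statements hold uniformly in $t$.
\end{Corollary}

Under Assumption \ref{A2}, part (a) applies to every $l_n=o(n)$. For $\varphi(x)=x^{D-1}$, part (b) applies if $L_n=o(n(\log n)^{-1/D})$. The block length may then be chosen in $[l_n,L_n]$ by any rule that depends on the data; see Politis, Romano and Wolf \cite{PRW} for this question under independence and weak dependence. We do not claim that the condition in (b) is necessary.

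\subsection{Self-Normalized Change-Point Test}

The self-normalized Wilcoxon statistic of Betken \cite{Be}, which is calibrated by subsampling in \cite{BW}, is a function of the ranks. If $G$ is strictly monotone, as in the simulations of \cite{BW}, the ranks within a block do not change when a constant is added to all the $\xi_j$. For such statistics the pole has no effect on the order of our bound.

\begin{Corollary}\label{C2}
Let Assumptions \ref{A1} and \ref{A2} hold with $\theta_0=0$, and let $l\le n/2$. If $T(z+a\mathbf 1)=T(z)$ for all $z\in\R^l$ and $a\in\R$, then
\[
P\big(\Delta_{l,n}(T)\ge x\big)\le C\exp(-cx^2n/l)\qquad\text{for all }x>0,
\]
where $c$ and $C$ depend only on $K$ and $\beta$.
\end{Corollary}

For this test, the random error is therefore $O_P(\sqrt{l/n})$ for every $D$. This is the worst-case order for independent data, as Theorem \ref{T3} shows with $\varphi=1$.

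\section{Proofs}\label{sec:proof}

\subsection{Auxiliary Results}

We write $\av$ for the average over $j=1,\ldots,N$. The Euclidean norm of a vector and the Hilbert--Schmidt norm of a matrix are both denoted by $|\cdot|$, and the operator norm by $\|\cdot\|_\op$. The constants $c,C>0$ may change from line to line. They are universal, except that under Assumption \ref{A2} they may depend on $K$, $\beta$ and $\theta_0$.

Let $r\ge1$ be the rank of the covariance matrix of $\bxi_1$. There is a stationary sequence $(Z_j)$ of standard Gaussian vectors in $\R^r$ such that $Z_j$ and $\bxi_j$ are almost surely linear functions of each other, by maps that do not depend on $j$. We regard statistics as functions of $Z_j$. For $1\le j\le N$ we can write
\[
Z_j=U_j^\top W,\qquad U_j^\top U_j=I,
\]
with a single standard Gaussian vector $W$ of finite dimension. Below, the matrices $A$, $A_j$ and $\Gamma$ are always real and symmetric. Since $\Var\langle\Gamma W,W\rangle=2|\Gamma|^2$,
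\[
m_1=\max_{|v|=1}|\av U_jv|^2,\qquad m_2=\max_{|A|=1}|\av U_jAU_j^\top|^2 .
\]
Let $\omega_1,\omega_2$ be the smallest constants such that
\begin{equation}\label{prim}
|\av U_jv_j|^2\le\omega_1\av|v_j|^2,\qquad|\av U_jA_jU_j^\top|^2\le\omega_2\av|A_j|^2
\end{equation}
for all $v_j$ and $A_j$. Passing to adjoint maps, they are also the smallest constants such that
\begin{equation}\label{dual}
\av|U_j^\top h|^2\le\omega_1|h|^2,\qquad\av|U_j^\top\Gamma U_j|^2\le\omega_2|\Gamma|^2
\end{equation}
for all $h$ and $\Gamma$. The first inequality in \eqref{dual} implies
\begin{equation}\label{opn}
\|\av U_jA_jU_j^\top\|_\op\le\omega_1\max_j\|A_j\|_\op .
\end{equation}

\begin{Lemma}\label{L1}
Under Assumption \ref{A1},
\[
m_1\le\omega\le\omega_1\le8\omega,\qquad m_2\le\omega_2\le8m_2,\qquad0<\omega_1^2\le\omega_2\le\omega_1\le1 .
\]
\end{Lemma}

\begin{proof}
Clearly $m_1\le\omega$, $m_2\le\omega_2$ and $0<\omega_1\le1$. Applying \eqref{prim} to $v_j=v\cos j\theta$ and to $v_j=v\sin j\theta$ and adding gives $\omega\le\omega_1$. Taking $\Gamma=hh^\top$ in \eqref{dual} and using Jensen's inequality gives $\omega_1^2\le\omega_2$. Since $|U_j^\top\Gamma U_j|\le|U_j^\top\Gamma|$, the first part of \eqref{dual}, applied to the columns of $\Gamma$, gives $\omega_2\le\omega_1$.

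For the two remaining inequalities, let $(Y_j)$ be any centered, square integrable, stationary sequence in a Euclidean space, and put
\[
b=\sup_{|v|=1}\sup_\theta\E\big|\av e^{\ii j\theta}\langle v,Y_j\rangle\big|^2 .
\]
Given $v_1,\ldots,v_N$, let $v_j=0$ for all other $j$ and $v(\theta)=\sum_je^{\ii j\theta}v_j$. By Parseval's identity,
\[
\sum_{s\in\Z}\E\Big(\sum_{k=1}^{2N}\langle v_{s+k},Y_k\rangle\Big)^2
=\frac1{2\pi}\int_{-\pi}^\pi\E\Big|\sum_{k=1}^{2N}e^{-\ii k\theta}v(\theta)^\top Y_k\Big|^2d\theta
\le8N^2b\sum_j|v_j|^2 .
\]
In the last step we split the sum over $k$ into two halves, and $v(\theta)$ into its real and imaginary parts. By stationarity, each term on the left with $-N\le s\le0$ equals $\Var(\sum_j\langle v_j,Y_j\rangle)$. Hence
\[
\Var(\av\langle v_j,Y_j\rangle)\le8b\av|v_j|^2 .
\]
The choice $Y_j=Z_j$ gives $\omega_1\le8\omega$.

Now take $Y_j=(Z_jZ_j^\top-I)/\sqrt2$ in the space of symmetric matrices. Then
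\[
\Cov(\langle A,Y_j\rangle,\langle A',Y_k\rangle)=\tr(U_jAU_j^\top U_kA'U_k^\top),
\]
which is non-negative if $A$ and $A'$ are positive semidefinite. Write $A=A^+-A^-$ with its positive and negative parts, and let $\tilde A=A^++A^-$. Then $|\tilde A|=|A|$ and
\[
|\Cov(\langle A,Y_j\rangle,\langle A,Y_k\rangle)|\le\Cov(\langle\tilde A,Y_j\rangle,\langle\tilde A,Y_k\rangle).
\]
Thus $b\le m_2$, and $\omega_2\le8m_2$ follows.
\end{proof}

The next lemma is the main step. Representing a Gaussian functional as a stochastic integral in order to bound its tails goes back to Cirel'son, Ibragimov and Sudakov \cite{CIS}. We apply It\^o's formula a second time, to the integrand, with a weight $1-s$ that compensates for the blow-up of the second derivatives. We need the Burkholder--Davis--Gundy inequality with the right dependence on $p$ (see Barlow and Yor \cite{BY}): for a continuous martingale $M$ with $M_0=0$ and $p\ge2$,
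\begin{equation}\label{BDG}
\Big\|\sup_{s\le\tau}|M_s|\Big\|_p\le C\sqrt p\,\big\|\langle M\rangle_\tau^{1/2}\big\|_p\le C\sqrt{p\,\|\langle M\rangle_\tau\|_p}\,.
\end{equation}

\begin{Lemma}\label{L2}
Let $g:\R^r\to[0,1]$ be measurable, $\alpha=\E g(Z_1)$ and
\[
R(g)=\av g(Z_j)-\alpha-\big\langle\E[g(Z_1)Z_1],\av Z_j\big\rangle .
\]
Then for all $p\ge2$,
\[
\|R(g)\|_p\le C\min\Big\{\sqrt{p\omega_2}+p\omega_1,\ \ p\sqrt{\omega_2(\alpha+p\omega_1)}\Big\}.
\]
\end{Lemma}

\begin{proof}
Let $(W_s)_{0\le s\le1}$ be a standard Brownian motion with $W_1=W$. For $s<1$ put $g(s,x)=\E g(x+\sqrt{1-s}\,Z_1)$. Denote by $q_j(s)$, $b_j(s)$ and $H_j(s)$ the value, the gradient and the Hessian of $g(s,\cdot)$ at $U_j^\top W_s$. Since $g(s,x)$ solves the backward heat equation,
\[
dq_j=\langle U_jb_j,dW_s\rangle,\qquad db_j=H_jU_j^\top dW_s .
\]
Moreover, $q_j(0)=\alpha$, $b_j(0)=\E[g(Z_1)Z_1]$, and $q_j(s)\to g(Z_j)$ almost surely as $s\uparrow1$ by martingale convergence. Differentiating the heat kernel gives
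\begin{align*}
\sqrt{1-s}\,\nabla g(s,x)&=\E\big[g(x+\sqrt{1-s}\,Z_1)Z_1\big],\\
(1-s)\nabla^2g(s,x)&=\E\big[g(x+\sqrt{1-s}\,Z_1)(Z_1Z_1^\top-I)\big].
\end{align*}
We test these identities against a unit vector and a symmetric matrix of norm one. The Cauchy--Schwarz inequality and $g^2\le g$ then yield the dimension-free bounds
\begin{equation}\label{bessel}
(1-s)|b_j|^2\le q_j,\qquad(1-s)^2|H_j|^2\le2q_j\le2 .
\end{equation}
Define
\[
V_s=\av U_j(b_j(s)-b_j(0)),\qquad\Gamma_s=\av U_jH_j(s)U_j^\top ,
\]
so that $dV_s=\Gamma_s\,dW_s$ and $R(g)=\lim_{\tau\uparrow1}\int_0^\tau\langle V_s,dW_s\rangle$. Fix $\tau<1$ and let
\begin{gather*}
q^*=\sup_{s\le\tau}\av q_j(s),\qquad S_1=\int_0^\tau\av|b_j|^2ds,\\
S_2=\int_0^\tau(1-s)\av|H_j|^2ds,\qquad S_3=\int_0^\tau|V_s|^2ds .
\end{gather*}
By \eqref{bessel}, these are bounded random variables. We estimate them in turn, uniformly in $\tau$. Put $\alpha'=\alpha+p\omega_1$.

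\emph{Step 1.} By \eqref{prim}, the martingale $\av q_j(s)-\alpha$ has quadratic variation at most $\omega_1S_1$ on $[0,\tau]$. Hence $\|q^*\|_p\le\alpha+C\sqrt{p\omega_1\|S_1\|_p}$ by \eqref{BDG}. It\^o's formula for $q_j^2$ gives
\[
S_1\le q^*-2\int_0^\tau\langle\av q_jU_jb_j,dW_s\rangle ,
\]
and this integral also has quadratic variation at most $\omega_1S_1$. So $\|S_1\|_p\le\alpha+C\sqrt{p\omega_1\|S_1\|_p}$. Solving this inequality, we get
\[
\|S_1\|_p\le C\alpha',\qquad\|q^*\|_p\le C\alpha' .
\]

\emph{Step 2.} It\^o's formula for $(1-s)|b_j|^2$ and \eqref{bessel} give
\[
S_2\le q^*+S_1-2\int_0^\tau(1-s)\langle\av U_jH_jb_j,dW_s\rangle .
\]
By \eqref{prim} and \eqref{bessel}, the integral has quadratic variation at most $2\omega_1S_1$. Hence $\|S_2\|_p\le C\alpha'$.

\emph{Step 3.} It\^o's formula for $(1-s)|V_s|^2$ gives
\[
S_3+(1-\tau)|V_\tau|^2=\int_0^\tau(1-s)|\Gamma_s|^2ds+2\int_0^\tau(1-s)\langle\Gamma_sV_s,dW_s\rangle .
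\]
By \eqref{prim}, the first integral is at most $\omega_2S_2$. We bound $\|\Gamma_s\|_\op$ both by \eqref{opn} and by $|\Gamma_s|$. Together with \eqref{bessel}, this shows that
\[
(1-s)^2\|\Gamma_s\|_\op^2\le\Xi:=2\min\{\omega_1^2,\omega_2q^*\}.
\]
The stochastic integral therefore has quadratic variation at most $\Xi S_3$. By \eqref{BDG} and the Cauchy--Schwarz inequality,
\[
\|S_3\|_p\le C\omega_2\alpha'+C\sqrt{p\,\|\Xi\|_p\|S_3\|_p}\,,
\]
and consequently
\[
\|S_3\|_p\le C\big(\omega_2\alpha'+p\min\{\omega_1^2,\omega_2\alpha'\}\big).
\]
A last application of \eqref{BDG} and Fatou's lemma yield
\[
\|R(g)\|_p^2\le Cp\,\omega_2\alpha'+Cp^2\min\{\omega_1^2,\omega_2\alpha'\}.
\]
Both asserted bounds follow, because $\alpha\le1$ and $\omega_2\le\omega_1$.
\end{proof}

For the lower bounds, let $\mathcal R_p=\sup_T\|\Delta_{l,n}(T)\|_p$, and let $\mathcal R_p^e\le\mathcal R_p$ be the same supremum over even statistics.

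\begin{Lemma}\label{L3}
For all $p\ge2$,
\[
\min\{1,p\omega\}\le C\mathcal R_p^e,\qquad
\sqrt{pm_1}\le C(\mathcal R_p+p\omega),\qquad
\sqrt{pm_2}\le C(\mathcal R_p^e+p\omega).
\]
\end{Lemma}

\begin{proof}
We change the law $P$ of $W$. Let $Q$ be one of the following:
\begin{itemize}
\item $Q=\mathcal N(h,I)$ with $|h|^2=p$;
\item $Q=\mathcal N(0,I+\Gamma)$ with $|\Gamma|^2=p$ and $\|\Gamma\|_\op\le1/2$.
\end{itemize}
Put $a=1/(p-1)\le1$, so that $1+a$ is the exponent conjugate to $p$. In the first case, $\|dQ/dP\|_{1+a}=e^{ap/2}\le e$. In the second case, if $\lambda_k$ are the eigenvalues of $\Gamma$,
\[
\E\Big(\frac{dQ}{dP}\Big)^{1+a}=\prod_k(1+\lambda_k)^{-a/2}(1-a\lambda_k)^{-1/2}\le e^{a|\Gamma|^2}\le e^2,
\]
because $-\log(1+x)\le-x+x^2$ for $x\ge-1/2$.

Let $\nu=\mathcal N(0,I)$ on $\R^r$. Let $\psi_j$ be the $\nu$-density of $Z_j$ under $Q$, and $\psi=\av\psi_j$. For a Borel set $B$ and the statistic $T=1-1_B$, H\"older's inequality gives
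\begin{equation}\label{change}
\Big|\int_B(\psi-1)\,d\nu\Big|\le\E_Q\Delta_{l,n}(T)\le e^2\|\Delta_{l,n}(T)\|_p .
\end{equation}
With $B=\{\psi>1\}$ we obtain $\|\psi-1\|_{L_1(\nu)}\le2e^2\mathcal R_p$. If $\psi$ is even, $\mathcal R_p$ can be replaced by $\mathcal R_p^e$.

\emph{First inequality.} By the definition of $\omega$, there are a unit vector $v$ and numbers $c_j\in[-1,1]$, equal either to $\cos j\theta$ or to $\sin j\theta$, such that $h_0=\av c_jU_jv$ satisfies $|h_0|^2\ge\omega/2$. Take $h=\sqrt p\,h_0/|h_0|$. Under $Q$, the variable $\langle v,Z_j\rangle$ is normal with variance $1$ and mean $s_j=\langle U_jv,h\rangle$. By \eqref{dual} and Lemma \ref{L1},
\[
\av|s_j|\ge\av c_js_j\ge\sqrt{p\omega/2},\qquad\av s_j^2\le8p\omega .
\]
The Paley--Zygmund inequality shows that $s_j^2\ge p\omega/8$ for at least $N/64$ indices $j$. For a standard normal $\zeta$ and all $s\in\R$,
\[
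P(|\zeta|\le1)-P(|\zeta+s|\le1)\ge c\min\{1,s^2\}.
\]
Now apply \eqref{change} to the symmetric set $B=\{z:|\langle v,z\rangle|\le1\}$.

\emph{Second inequality.} The $\nu$-density $\psi^y$ of $\mathcal N(y,I)$ satisfies
\[
\|\psi^y-1-\langle y,\cdot\rangle\|_{L_1(\nu)}\le3|y|^2 .
\]
Indeed, for $|y|\le1$ the squared $L_2(\nu)$-norm is $e^{|y|^2}-1-|y|^2\le|y|^4$, and for $|y|>1$ the $L_1(\nu)$-norm is at most $2+|y|$.

We may assume $m_1>0$. Let $v$ be a unit vector attaining $m_1$, and take $h=\sqrt{p/m_1}\av U_jv$ and $y_j=U_j^\top h$. Then $|\av y_j|\ge\langle\av y_j,v\rangle=\sqrt{pm_1}$ and $\av|y_j|^2\le p\omega_1$. Therefore
\[
\|\psi-1\|_{L_1(\nu)}\ge\sqrt{2/\pi}\,\sqrt{pm_1}-3p\omega_1 .
\]

\emph{Third inequality.} For $\|A\|_\op\le1/2$, let $\psi^A$ be the $\nu$-density of $\mathcal N(0,I+A)$, and let $\chi_A(z)=(\langle Az,z\rangle-\tr A)/2$. Then
\[
\|\psi^A-1-\chi_A\|_{L_1(\nu)}\le10|A|^2 .
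\]
Indeed, for $|A|\le1/2$ the squared $L_2(\nu)$-norm is
\[
\det(I-A^2)^{-1/2}-1-|A|^2/2\le(1-|A|^2)^{-1/2}-1-|A|^2/2\le|A|^4,
\]
and for $|A|>1/2$ the $L_1(\nu)$-norm is at most $2+|A|/\sqrt2$. Also $\|\chi_A\|_{L_1(\nu)}\ge c|A|$ for every $A$. This follows from H\"older's inequality, since $\int\chi_A^2\,d\nu=|A|^2/2$ and $\int\chi_A^4\,d\nu\le15(\int\chi_A^2\,d\nu)^2$.

We may assume $\sqrt{pm_2}\ge2p\omega_1$, as otherwise there is nothing to prove. Let $A$ attain $m_2$, with $|A|=1$, and take $\Gamma=\sqrt{p/m_2}\av U_jAU_j^\top$. Then $|\Gamma|^2=p$, and $\|\Gamma\|_\op\le1/2$ by \eqref{opn}. Under $Q$, the law of $Z_j$ is $\mathcal N(0,I+A_j)$ with $A_j=U_j^\top\Gamma U_j$. We have $|\av A_j|\ge\langle\av A_j,A\rangle=\sqrt{pm_2}$ and $\av|A_j|^2\le p\omega_2\le p\omega_1$. Hence
\[
\|\psi-1\|_{L_1(\nu)}\ge c\sqrt{pm_2}-10p\omega_1 ,
\]
and $\psi$ is even.
\end{proof}

The last lemma concerns Assumption \ref{A2}. In this case $\Sigma$ is invertible, and we take $Z_j=\Sigma^{-1/2}\bxi_j$. Let
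\[
u(\lambda)=\Sigma^{-1/2}\big(1,e^{\ii\lambda},\ldots,e^{\ii(l-1)\lambda}\big)^\top,\qquad w(\lambda)=|u(\lambda)|^2f(\lambda),
\]
so that $\E Z_jZ_k^\top=\int e^{\ii(j-k)\lambda}u(\lambda)u(\lambda)^*f(\lambda)\,d\lambda$. Functions of the frequency are extended $2\pi$-periodically, and $\mathcal D_l(x)=\sum_{k=0}^{l-1}e^{\ii kx}$. The function $|u|^{-2}$ is a Christoffel function. Estimates of the following type are known for doubling weights (Mastroianni and Totik \cite{MT}), and at $\lambda=0$ they go back to Adenstedt \cite{Ad}. We give a direct proof.

\begin{Lemma}\label{L4}
Under Assumption \ref{A2}, for almost all $\lambda$,
\begin{equation}\label{w}
w(\lambda)\le Cl\,\frac{\varphi(\delta(\lambda))}{\varphi(\max\{\delta(\lambda),1/l\})}.
\end{equation}
If $\theta_0=0$, then also
\begin{equation}\label{contrast}
|u(\lambda)-u(0)|^2f(\lambda)\le Cl .
\end{equation}
\end{Lemma}

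\begin{proof}
We have $u(\lambda)=\frac1{2\pi}\int u(x)\mathcal D_l(\lambda-x)\,dx$, and $\int|v^\top u|^2f=|v|^2$ for complex vectors $v$. By the Cauchy--Schwarz inequality,
\[
|u(\lambda)|^2\le\int_{-\pi}^\pi\frac{|\mathcal D_l(x)|^2}{f(\lambda-x)}\,dx,\qquad
|u'(\lambda)|^2\le\int_{-\pi}^\pi\frac{|\mathcal D_l'(x)|^2}{f(\lambda-x)}\,dx .
\]
Summation by parts gives $|\mathcal D_l(x)|+l^{-1}|\mathcal D_l'(x)|\le Cl/(1+l|x|)$ for $|x|\le\pi$. Let $y=\max\{\delta(\lambda),1/l\}$. Since $\delta(\lambda-x)\le y+|x|$, Assumption \ref{A2} implies
\[
\frac1{f(\lambda-x)}\le\frac{C(1+l|x|)^\beta}{\varphi(y)} .
\]
As $\beta<1$, integration gives $|u(\lambda)|^2\le Cl/\varphi(y)$ and $|u'(\lambda)|^2\le Cl^3/\varphi(y)$. This proves \eqref{w}.

Let $\theta_0=0$. For $|\lambda|\le1/l$, the left side of \eqref{contrast} is at most
\[
Cl^3\lambda^2\varphi(|\lambda|)/\varphi(1/l)\le Cl(l|\lambda|)^{2-\beta}\le Cl .
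\]
For $|\lambda|>1/l$, it is at most $2w(\lambda)+Cl\varphi(|\lambda|)/\varphi(1/l)\le Cl$.
\end{proof}

\subsection{Proofs of the Main Results}

\begin{proof}[Proof of Theorems \ref{T1} and \ref{T2}]
\emph{Reduction to the unit interval.} Fix a statistic $T$. Let $\zeta$ be uniformly distributed on $[0,1]$, and define for $0\le y\le1$
\[
g_y(z)=P\big((1-\zeta)F_l(T(z)-)+\zeta F_l(T(z))\le y\big).
\]
These functions take values in $[0,1]$ and increase with $y$. By the properties of the distributional transform \cite{Ru}, $\E g_y(Z_1)=y$, and $g_{F_l(t)}(Z_j)=1_{\{T(Z_j)\le t\}}$ almost surely for each $t$. Put
\[
\ell(y)=\langle\E[g_y(Z_1)Z_1],\av Z_j\rangle,\qquad R(y)=R(g_y)=\av g_y(Z_j)-y-\ell(y).
\]
Then $\Lambda(t)=\ell(F_l(t))$ and $\hat F_{l,n}(t)-F_l(t)-\Lambda(t)=R(F_l(t))$ almost surely. By right continuity in $t$, it suffices to bound $\sup_y|\ell(y)|$ and $\sup_y|R(y)|$. We call the points $i2^{-k}\in[0,1]$ the grid of level $k$, and the intervals between them its cells.

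\emph{The linear term.} We have $|\E[(g_y-g_{y'})(Z_1)Z_1]|^2\le|y-y'|$. So $\ell$ is a centered Gaussian process with continuous paths, $\ell(0)=0$ and $\Var(\ell(y)-\ell(y'))\le m_1|y-y'|$. Using moments of order $p+2\ge4$, we see that the largest absolute increment of $\ell$ over a cell of level $k$ has $L_p$-norm at most
\[
2^{k/4}\,C\sqrt{pm_12^{-k}}=C\sqrt{pm_1}\,2^{-k/4}.
\]
Let $O_k$ be the largest oscillation of $\ell$ on a cell of level $k$. Summation over the finer levels gives
\begin{equation}\label{lin}
\|O_k\|_p\le C\sqrt{pm_1}\,2^{-k/4},\qquad\Big\|\sup_y|\ell(y)|\Big\|_p\le C\sqrt{pm_1}.
\end{equation}

\emph{The remainder.} Let $k_0=\lceil p\rceil$. The grid of level $k_0$ has at most $4^p$ points. By the first bound of Lemma \ref{L2}, the maximum of $|R|$ over this grid has $L_p$-norm at most $C(\sqrt{p\omega_2}+p\omega_1)$.

For $k>k_0$, an increment of $R$ over a cell of level $k$ is of the form $R(g)$ with $0\le g\le1$ and $\E g(Z_1)=2^{-k}$. We apply the second bound of Lemma \ref{L2} with exponent $k$. The largest of the $2^k$ absolute increments has $L_k$-norm, and hence $L_p$-norm, at most
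\[
Ck\sqrt{\omega_2(2^{-k}+k\omega_1)} .
\]
Let $k_1$ be the smallest non-negative integer with $2^{-k_1}\le\omega_2^2$. The sum of these bounds over $k_0<k\le k_1$ is at most
\[
C\sqrt{\omega_2}\,\big(1+k_1^{5/2}\sqrt{\omega_1}\big)\le C\sqrt{\omega_2},
\]
because $\sqrt{\omega_1}\le\omega_2^{1/4}$ and $k_1\le1+2\log_2(1/\omega_2)$. So the maximum of $|R|$ over the grid of level $k_2=\max\{k_0,k_1\}$ has $L_p$-norm at most $C(\sqrt{p\omega_2}+p\omega_1)$.

Since $\av g_y(Z_j)$ is monotone in $y$, the supremum of $|R|$ over $[0,1]$ exceeds this maximum by at most $2^{-k_2}+O_{k_2}$. By \eqref{lin} and $m_1\le1$, the $L_p$-norm of this excess is at most $C\sqrt{p\omega_2}$. In view of Lemma \ref{L1}, the upper bound in Theorem \ref{T2} is proved. Together with \eqref{lin} and $\Delta_{l,n}\le1$, it gives the upper bound in \eqref{mom}. If $T$ is even, then $\E[1_{\{T(Z_1)\le t\}}Z_1]=0$, so $\Lambda=0$.

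\emph{Lower bounds.} If $p\omega\ge1$, the first inequality of Lemma \ref{L3} gives $\mathcal R_p\ge\mathcal R_p^e\ge c$. If $p\omega<1$, it gives $p\omega\le C\mathcal R_p^e$, and the other two inequalities yield
\[
\sqrt{pm_2}+p\omega\le C\mathcal R_p^e,\qquad\sqrt{pm}+p\omega\le C\mathcal R_p .
\]
This completes the proof of \eqref{mom} and of Theorem \ref{T2}. For $p=2$ we get $\mathcal R_2^2\asymp m$, since $\omega^2\le8m$ and $m\le1$.

\emph{Tails.} Write $\Delta=\Delta_{l,n}(T)$ and $\Psi_p=\min\{1,\sqrt{pm}+p\omega\}$. Let $p=c\min\{x^2/m,x/\omega\}$ with $c$ small. If $p\ge2$, then $\|\Delta\|_p\le x/e$ by \eqref{mom}, and Markov's inequality gives $P(\Delta\ge x)\le e^{-p}$. If $p<2$, then $P(\Delta\ge x)\le e^{2-p}$ trivially.

Conversely, for each $p\ge2$ there is a statistic with $\|\Delta\|_p\ge c_1\Psi_p$, where $c_1>0$ is universal. It also satisfies $\|\Delta\|_{2p}\le C\Psi_p$. The Paley--Zygmund inequality for $\Delta^p$ gives $P(\Delta\ge c_1\Psi_p/2)\ge e^{-Cp}$. For $x\le c_1/2$ we choose
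\[
p=2+\min\{4x^2/(c_1^2m),\,2x/(c_1\omega)\}.
\]
Then $c_1\Psi_p/2\ge x$, and \eqref{tail} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Note that $l\le N$ and $n/2<N\le n$. The kernel $\Phi=|\mathcal D_N|^2/N^2$ is positive definite and satisfies
\[
0\le\Phi\le1,\qquad\int_{-\pi}^\pi\Phi=\frac{2\pi}N,\qquad\Phi(x)\ge\frac12\ \text{ for }|x|\le\frac1N .
\]
By Assumption \ref{A2}, $\int_0^x\varphi\asymp x\varphi(x)$ and $l/N\le K\kappa_1$. Furthermore, $\kappa_1^2\le C\kappa_2$. For $N\ge2l$ this follows by restricting the integral in $\kappa_2$ to $[1/N,2/N]$, and for $N<2l$ both sides are of order one.

\emph{Upper bounds in (a).} By \eqref{w},
\[
\omega\le\sup_\theta\int\Phi(\lambda+\theta)w(\lambda)\,d\lambda
\le\int_{\{\delta\le1/N\}}w+\frac{2\pi}N\operatorname*{ess\,sup}_{\{\delta>1/N\}}w\le C\kappa_1 .
\]
Suppose that $\theta_0\neq0$. On the set $\{\delta\le\min\{1/l,\theta_0/2\}\}$ we have $\Phi\le CN^{-2}$, and the integral of $w$ over this set is bounded by a constant. Outside it, $w\le Cl$. Hence $m_1\le\int\Phi w\le Cl/N\le C\kappa_2$.

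For $|A|=1$ we have
\[
|\av U_jAU_j^\top|^2=\iint\Phi(\lambda-\lambda')\,|u(\lambda)^*Au(\lambda')|^2f(\lambda)f(\lambda')\,d\lambda\,d\lambda' .
\]
If $\delta(\lambda')>1/l$, then $|u(\lambda)^*Au(\lambda')|^2f(\lambda')\le Cl\,|Au(\lambda)|^2$. Since $\int|Au|^2f=1$, this region contributes at most $Cl/N$. The same is true for the region $\delta(\lambda)>1/l$. Let $w_1$ and $w_2$ be the restrictions of $w$ to $\{\delta\le1/N\}$ and to $\{1/N<\delta\le1/l\}$. By positive definiteness, Young's inequality and \eqref{w}, the remaining region contributes at most
\begin{multline*}
\iint\Phi(\lambda-\lambda')(w_1+w_2)(\lambda)(w_1+w_2)(\lambda')\,d\lambda\,d\lambda'\\
\le2\Big(\int w_1\Big)^2+\frac{4\pi}N\int w_2^2\le C(\kappa_1^2+\kappa_2).
\end{multline*}
Thus $m_2\le C\kappa_2$.

\emph{Lower bounds in (a).} Let $Y_j=\sigma^{-1}\sum_{k=0}^{l-1}e^{-\ii k\theta_0}\xi_{j+k}$, with $\sigma$ chosen so that $\E|Y_j|^2=1$. Splitting the integral at $\delta=1/l$, we find
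\[
\sigma^2=\int|\mathcal D_l(\lambda-\theta_0)|^2f(\lambda)\,d\lambda\le Cl\varphi(1/l).
\]
So the spectral density $f_Y$ of $(Y_j)$ satisfies
\[
f_Y(\theta_0+x)\ge cl\varphi(x)/\varphi(1/l)\qquad\text{for almost all }0<x\le1/l .
\]
The real and imaginary parts of $Y_j$ are linear forms. Therefore
\[
2\omega\ge\E|\av e^{-\ii j\theta_0}Y_j|^2=\int\Phi(\lambda-\theta_0)f_Y(\lambda)\,d\lambda\ge c\kappa_1 .
\]
For $\theta_0=0$, the same computation gives $m_1\ge c\kappa_1$.

Next, $|Y_j|^2$ is a quadratic form with variance at most $2$, and
\[
\Cov(|Y_j|^2,|Y_k|^2)=|\E Y_j\overline{Y_k}|^2+|\E Y_jY_k|^2 .
\]
It follows that
\[
2m_2\ge\iint\Phi(\lambda-\lambda')f_Y(\lambda)f_Y(\lambda')\,d\lambda\,d\lambda'
\ge c\,l^2\int_0^{1/l}\min\Big\{x,\frac1N\Big\}\frac{\varphi(x)^2}{\varphi(1/l)^2}\,dx .
\]
Here we kept only $\lambda=\theta_0+x$ and $\lambda'=\theta_0+x'$ with $0<x'<x\le1/l$ and $x-x'\le1/N$. The right side is at least a constant times each of the two summands of $\kappa_2$. Hence $m_2\ge c\kappa_2$. Part (a) now follows from \eqref{rel} and Theorem \ref{T1}.

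\emph{Part (b).} Let $v_t=\E[1_{\{T(Z_1)\le t\}}Z_1]$. Then $|v_t|\le1$, $\Lambda(t)=\langle v_t,\av Z_j\rangle$ and $J(t)=\langle v_t,u(0)\rangle$. By \eqref{contrast},
\begin{equation}\label{rankone}
\E|\av Z_j-u(0)\bar\xi_N|^2=\int\Phi(\lambda)|u(\lambda)-u(0)|^2f(\lambda)\,d\lambda\le Cl/N .
\end{equation}
Together with Theorem \ref{T2} and part (a), this proves the first claim.

The variable $\langle u(0),Z_1\rangle$ is a positive multiple of $\hat\mu_l$, and $|u(0)|^2=1/\Var\hat\mu_l$. Hence
\[
\sup_t|J(t)|\le\E\max\{\langle u(0),Z_1\rangle,0\}=(2\pi\Var\hat\mu_l)^{-1/2},
\]
with equality for $T=\hat\mu_l$. Consequently,
\begin{equation}\label{const}
\mathcal R_2=\Big(\frac{\Var\bar\xi_N}{2\pi\Var\hat\mu_l}\Big)^{1/2}+O(\sqrt{\kappa_2}),
\end{equation}
and $\|\Delta_{l,n}(\hat\mu_l)\|_2$ has the same expansion. Finally, suppose that $\eta:=\varphi(1/l)/\varphi(1/N)\to0$. Then by dominated convergence,
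\[
\frac{\kappa_2}{\kappa_1}=\eta+l\int_{1/N}^{1/l}\frac{\varphi(x)^2\,dx}{\varphi(1/l)\varphi(1/N)}
\le\eta+C\int_0^1y^{-\beta}\min\{1,\eta y^{-\beta}\}\,dy\to0 .
\]
As $\mathcal R_2^2\asymp\kappa_1$, the error term in \eqref{const} is negligible.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
Since $m\le8\omega$ and $\Delta_{l,n}\le1$, Theorem \ref{T1} implies
\begin{equation}\label{subg}
P(\Delta_{l,n}(T)\ge x)\le C\exp(-cx^2/\omega_{l,n})\qquad\text{for all }x>0 .
\end{equation}
The second term in \eqref{split} tends to zero at $t$, uniformly in $l\ge l_n$. It does so uniformly in $t$ if $F$ is continuous. This proves (a). Under the condition in (b), the sum of the bounds \eqref{subg} over $l_n\le l\le L_n$ and over $n$ is finite for every $x>0$, and the Borel--Cantelli lemma applies.

For (c), let $\rho_k$ be the largest correlation between a linear form of $\bxi_1$ and a linear form of $\bxi_{k+1}$. Expanding the square in the definition of $\omega$ gives
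\[
\omega_{l,n}\le\frac1N\Big(1+2\sum_{k=1}^{N-1}\rho_k\Big).
\]
Under the assumptions of \cite{BW}, their Lemma 3 and the computation that concludes the proof of their Theorem 1 show that the right side is $O(n^{-a})$ for some $a>0$. So (b) applies with $L_n=l_n$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
For $l=1$ the statistic is constant. For $l\ge2$, it is a function of a block of length $l-1$ of the stationary Gaussian sequence $(\xi_{j+1}-\xi_j)$, and the number of blocks is still $N$. The standardized linear forms of such a block are the variables $\langle v,Z_j\rangle$ with $|v|=1$ and $\langle v,u(0)\rangle=0$. By \eqref{contrast}, their spectral densities satisfy
\[
|v^\top u(\lambda)|^2f(\lambda)=|v^\top(u(\lambda)-u(0))|^2f(\lambda)\le Cl .
\]
Hence $\omega\le Cl/N$ for the differenced sequence, and \eqref{subg} completes the proof.
\end{proof}

\end{document}
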